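# Inverse scattering transform for shifted nonlocal NLS equations with complex shifts and off-centre initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse scattering transform (IST) for the time and space-time shifted nonlinear Schrödinger (NLS) equations has so far required initial data at the reflection time $t_0/2$, where the shift can be translated away. Here the data are given at $t=0$, and $t_0\neq0$ is any number with $\operatorname{Im}t_0\ge0$. This leads to a two-time problem for the AKNS system, with $q$ known at time $0$ and $r$ known at time $t_0$. We prove that it is solvable whenever the product of the $L^1$ norms of the two data is at most $1$, and that $1$ is optimal for every $t_0$. For purely imaginary $t_0$, all Schwartz data below this threshold give solutions that are global in real time and are recovered from a Riemann–Hilbert problem. Explicit smaller bounds give global solutions for all other shifts, including real ones. The threshold for a complex spatial shift is also found.

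## 1 Introduction

### 1.1 Background

The IST was discovered for the Korteweg–de Vries equation [1] and carried over to the NLS equation [2]. Ablowitz, Kaup, Newell and Segur (AKNS) [3] then formulated it for a general class of equations, whose basic example is

$$iq_t=q_{xx}-2q^2r,\qquad -ir_t=r_{xx}-2r^2q. \tag{1}$$

Nonlocal reductions of (1) were introduced in [4], and shifted ones in [5]. The shifted reductions that involve time are

$$r(x,t)=\sigma q(x,t_0-t),\qquad r(x,t)=\sigma q(x_0-x,t_0-t), \tag{2}$$

with $\sigma=\pm1$ and $x_0,t_0\in\mathbb C$. They turn (1) into the time shifted and the space-time shifted NLS equation.

Ablowitz, Musslimani and Ossi [6] developed the IST for these equations. They prescribe $q$ at $t=t_0/2$, the only time at which (2) determines $r$ from $q$, and they state that the equations are well posed only for this choice. With this choice a translation removes the shift [6, 7]. If $t_0$ is not real, the initial time is not real either. The rigorous small-$L^1$ theorems for nonlocal equations [8–10] likewise start from both potentials at a single time.

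We remove this restriction. If $q$ is given at $t=0$, then (2) gives $r$ at $t=t_0$, so (1) must be solved with

$$q(x,0)=f(x),\qquad r(x,t_0)=-g(x). \tag{3}$$

There is no short-time theory to fall back on, since the equation at time $0$ already involves time $t_0$.

The closest earlier work on (3) concerns imaginary $t_0$ and comes from the weak noise theory of the Kardar–Parisi–Zhang equation. Krajenbrink and Le Doussal [11] applied the IST when $g$ is a Dirac mass. They solved the case of two Dirac masses explicitly, recovering the polylogarithm and the branch point of [12]. Tsai [13] made this approach rigorous for minimizers of the associated variational problem, where $f\ge0$ and $g$ is a finite sum of Dirac masses. The Dirac formulas in Section 4.1 come from these works. Our main new observation is that they bound the solution for arbitrary complex data and for every admissible $t_0$, real or complex.

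### 1.2 Main results

Throughout, $t_0\ne0$ and $\operatorname{Im}t_0\ge0$. Put

$$t=st_0,\quad \kappa=-it_0,\quad p=-r,\quad \alpha=\|f\|_1,\quad\beta=\|g\|_1,\quad\lambda=\alpha\beta .$$

Then $\operatorname{Re}\kappa\ge0$, and on the segment $0\le s\le1$ the problem reads

$$q_s=\kappa(q_{xx}+2q^2p),\qquad -p_s=\kappa(p_{xx}+2p^2q),\qquad q|_{s=0}=f,\quad p|_{s=1}=g. \tag{4}$$

Let $Y$ be the space of pairs $u=(q,p)\in C([0,1];L^2\times L^2)$ for which

$$\|u\|_*=\sup_{0<s<1}\max\{s^{1/2}\|q(s)\|_\infty,\ (1-s)^{1/2}\|p(s)\|_\infty\}$$

is finite. Its norm is $\sup_s\|u(s)\|_2+\|u\|_*$. Solutions in $Y$ are understood in Duhamel form.

**Theorem 1.** *Let $f,g\in L^1\cap L^2$ and $\lambda\le1$. The Picard series of (4) converges in $Y$ to a solution. This solution depends continuously on $(f,g)$ and satisfies*

$$\|g\|_1\,\|q(\cdot,t_0)\|_\infty\le\frac{\operatorname{Li}_{3/2}(\lambda)}{\sqrt{4\pi|t_0|}},\qquad \operatorname{Li}_{3/2}(\lambda)=\sum_{n\ge1}\frac{\lambda^n}{n^{3/2}}. \tag{5}$$

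*For $\lambda<1$ the following also hold.*

*(a) The dependence on $(f,g)$ is holomorphic.*

*(b) The solution is isolated in $Y$. It is the only solution that can be reached from zero along a continuous path of solutions whose data satisfy $\lambda<1$.*

*(c) For Schwartz data it is Schwartz in $x$. It extends to a solution of (1) for $t=t'+st_0$ with $t'$ real and small.*

**Theorem 2.** *The bound (5) is optimal. For every $t_0$ and every $L>1$ there is an even, nonnegative $f\in C_c^\infty$ with $\|f\|_1^2<L$ and the following property: the problem with data $(zf,zf)$ has no solution in $Y$ that is holomorphic in $|z|<1$ and vanishes at $z=0$.*

*If $t_0$ is purely imaginary, $f$ can be chosen so that the problem with data $(f,f)$ has no real solution in $Y$. It then has either no solution or at least two.*

**Theorem 3.** *Let $f,g$ be Schwartz functions with*

$$\lambda<\frac{\operatorname{Im}t_0}{|t_0|}\qquad\text{or}\qquad\lambda\le\frac25 . \tag{6}$$

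*The solution of Theorem 1 has a unique smooth extension, Schwartz in $x$, that solves (1) on the whole strip $\Pi=\{0\le\operatorname{Im}t\le\operatorname{Im}t_0\}$. The extension is bounded and is holomorphic in $t$ inside $\Pi$. Its scattering problem has no eigenvalues or spectral singularities, and it is given by the Riemann–Hilbert problem of Section 8.*

For real $t_0$ the strip is the real line. For purely imaginary $t_0$ condition (6) is $\lambda<1$, so the constant is optimal by Theorem 2.

**Corollary 4.** *Prescribe $q(x,0)=f(x)$. Theorems 1 and 3 give solutions of the time shifted equation, and of the space-time shifted equation with real $x_0$, with $\lambda=\|f\|_1^2$. For complex $x_0$ and $\operatorname{Im}t_0>0$ they apply, in the moving frame of Section 2.3, with*

$$\lambda=\|f\|_1^2\exp\frac{(\operatorname{Im}x_0)^2}{4\operatorname{Im}t_0}.$$

*In each case the solution has no holomorphic continuation to all data with $\lambda<L$, for any $L>1$.*

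Data at any other time $t_1$ are covered by replacing $t_0$ with $t_0-2t_1$.

### 1.3 Organization

- Section 2 connects the shifted equations with the two-time problem.
- Section 3 recalls the direct scattering problem.
- Section 4 sums the Picard series for Dirac data by a trace formula.
- Section 5 shows that Dirac data majorize all other data and proves Theorem 1.
- Section 6 proves Theorem 2.
- Sections 7 and 8 bound the scattering data, solve the inverse problem and prove Theorem 3.
- Section 9 uses one-soliton solutions to show that a selection rule such as (b) is necessary.
- Section 10 lists what remains open.

## 2 Connection between the shifted equations and the two-time problem

### 2.1 Integral equation

For $\operatorname{Re}\tau\ge0$, $\tau\neq0$, let $G_\tau(x)=(4\pi\tau)^{-1/2}e^{-x^2/4\tau}$. Convolution with $G_\tau$ is the Fourier multiplier $e^{\tau\partial_x^2}$. It is a contraction on $L^2$ and maps $L^1$ to $L^\infty$ with norm $(4\pi|\tau|)^{-1/2}$. The Duhamel form of (4) is

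$$u=u_0+\mathcal N(u),\qquad u_0=(G_{\kappa s}*f,\ G_{\kappa(1-s)}*g),\qquad\mathcal N(u)=\mathcal I(2q^2p,\,2p^2q), \tag{7}$$

where

$$\mathcal I(F_1,F_2)=\kappa\Big(\int_0^sG_{\kappa(s-s')}*F_1(s')\,ds',\ \int_s^1G_{\kappa(s'-s)}*F_2(s')\,ds'\Big).$$

If $q,q',p$ are components of elements of the unit ball of $Y$, then

$$\|qq'p\|_1\le s^{-1/2},\qquad\|qq'p\|_2\le (s(1-s))^{-1/2}. \tag{8}$$

Symmetric bounds hold for $pp'q$. Hence $\mathcal N$ is a bounded cubic polynomial on $Y$. The Picard series $u=\sum_{n\ge0}u_n$ is defined by

$$u_n=(q_n,p_n)=2\sum_{i+j+l=n-1}\mathcal I(q_iq_jp_l,\ p_ip_jq_l),\qquad n\ge1. \tag{9}$$

The term $q_n$ has degree $n+1$ in $f$ and degree $n$ in $g$. The series converges for small data.

For a solution in $Y$, the functions $q$ and $p$ solve mutually adjoint linear equations with potential $2qp\in L^1_sL^\infty_x$. Therefore $Z=\int qp\,dx$ is independent of $s$.

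The scaling $(q,r)\mapsto\ell\,(q,r)(\ell x,\ell^2t)$ preserves $L^1$ norms, so we take $|\kappa|=1$ unless stated otherwise. We also use the gauge symmetry $(q,r)\mapsto(\nu q,r/\nu)$.

Convergence in $\|\cdot\|_*$ controls convergence in $Y$. Put $A_1=\sum_n\sup_s s^{1/2}\|q_n\|_\infty$ and $A_2=\sum_n\sup_s(1-s)^{1/2}\|p_n\|_\infty$. Iterating the inequality $\|q(s)\|_2\le\|f\|_2+2\int_0^s\|q\|_\infty\|p\|_\infty\|q\|_2\,ds'$, order by order in (9), gives

$$\sum_n\sup_s\|q_n(s)\|_2\le\|f\|_2\,e^{2\pi A_1A_2}. \tag{10}$$

The same bound holds for $p$, with $g$ in place of $f$.

### 2.2 Symmetry reductions

For any complex $\sigma\ne0$, system (1) is invariant under

$$(q,r)(x,t)\mapsto(\sigma^{-1}r,\ \sigma q)(x,t_0-t).$$

If $g=-\sigma f$, this map fixes the data and commutes with (9). It therefore fixes the sum of the series, which is the first reduction in (2). Composing with $x\mapsto x_0-x$ gives the second reduction when $x_0$ is real and $g(x)=-\sigma f(x_0-x)$. In both cases $\lambda=|\sigma|\,\|f\|_1^2$.

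The extensions in Theorems 1(c) and 3 inherit the reduction. Indeed, the reflected solution is another extension, and the real-time Cauchy problem for (1) has at most one Schwartz solution.

The data in Theorem 2 take the reduced form after a translation by $x_0/2$ and the gauge transformation with $\nu^2=-1/\sigma$.

### 2.3 Complex spatial shifts

Let $\operatorname{Im}t_0>0$ and $v=\operatorname{Im}x_0/\operatorname{Im}t_0$. Apply the Galilean symmetry

$$q=e^{i\vartheta}\tilde q(X,t),\quad r=e^{-i\vartheta}\tilde r(X,t),\qquad X=x-vt,\quad\vartheta(x,t)=-\tfrac12vx+\tfrac14v^2t .$$

The set where $X$ is real and $t\in\Pi$ contains all real $(x,t)$ and is invariant under $(x,t)\mapsto(x_0-x,t_0-t)$. On this set the second reduction becomes

$$\tilde r(X,t)=\tilde\sigma\,\tilde q(X_0-X,t_0-t),\qquad X_0=x_0-vt_0\in\mathbb R,\qquad\tilde\sigma=\sigma e^{i\vartheta(x_0,t_0)} .$$

Here $|\tilde\sigma|=\exp[(\operatorname{Im}x_0)^2/(4\operatorname{Im}t_0)]$ and $|\tilde q(\cdot,0)|=|f|$. Together with Section 2.2, this deduces Corollary 4 from Theorems 1–3.

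### 2.4 The sign of $\operatorname{Im}t_0$

The assumption $\operatorname{Im}t_0\ge0$ cannot be dropped. If $\operatorname{Im}t_0<0$, the equation for $q$ is parabolic when read from $s=1$ to $s=0$. A bounded solution in $C([0,1];L^2)$ then has $f=q|_{s=0}\in H^1$. So no such solution exists when $f$ is a nonzero multiple, however small, of the indicator function of an interval.

## 3 Direct scattering

### 3.1 Eigenfunctions and scattering data

We recall standard facts for Schwartz potentials [3, 14], in the notation of [6]. A star denotes complex conjugation, and a bar does not.

After removal of the free oscillations, the AKNS scattering problem is

$$\xi_1'=\tilde q\,\xi_2,\quad \xi_2'=\tilde r\,\xi_1,\qquad \xi(+\infty)=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix}\xi(-\infty), \tag{11}$$

where now $\tilde q=qe^{2ikx}$ and $\tilde r=re^{-2ikx}$. The scattering data satisfy $a\bar a-b\bar b=1$, and $b,\bar b$ are Schwartz functions of real $k$.

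The function $a$ and the bounded eigenfunctions $M,N$ are analytic in the upper half plane. The functions $\bar a,\bar M,\bar N$ are analytic in the lower half plane. As $k\to\infty$, $a$ and $\bar a$ are $1+O(1/k)$, and the matrices $[M,N]$ and $[\bar N,\bar M]$ are $I+O(1/k)$. On the real axis,

$$[M,N]=[\bar N,\bar M]\,\frac1{\bar a}\begin{pmatrix}1&-\bar be^{-2ikx}\\ be^{2ikx}&1\end{pmatrix}. \tag{12}$$

Put $\Omega(x,x')=\int_x^{x'}\tilde r$. Iteration of (11) gives

$$\bar b=\sum_{n\ge1}\int_{x_1<\dots<x_n}\tilde q(x_1)\,\Omega(x_1,x_2)\,\tilde q(x_2)\cdots\Omega(x_{n-1},x_n)\,\tilde q(x_n)\,dx_1\cdots dx_n . \tag{13}$$

The series for $a-1$ has the extra factor $\Omega(-\infty,x_1)$, and the series for $\bar a-1$ has the extra factor $\Omega(x_n,\infty)$. The series for $b$ is (13) with $\tilde q$ and $\tilde r$ exchanged.

### 3.2 Time evolution

The Lax pair gives

$$a_t=\bar a_t=0,\qquad b_t=-4ik^2b,\qquad\bar b_t=4ik^2\bar b. \tag{14}$$

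The derivation is algebraic, so (14) also holds along the segment, with $\partial_t=t_0^{-1}\partial_s$.

If $a$ and $\bar a$ have no zeros in their closed half planes, the first trace formula is

$$\int qr\,dx=\frac1\pi\int_{\mathbb R}\log(1+b\bar b)\,dk. \tag{15}$$

## 4 Trace formula and Dirac data

### 4.1 The Dirac series

Take $\kappa=1$, $f=\alpha\delta$ and $g=\beta\delta$. Recursion (9) still makes sense. Write its sum as

$$U=(Q,P)=\Big(\alpha\sum_n\lambda^nQ_n(x,s),\ \beta\sum_n\lambda^nQ_n(x,1-s)\Big),\qquad Q_0=G_s .$$

Each $Q_n$ is nonnegative and even in $x$. Since $\int_0^s\|G_{s'}G_{1-s'}\|_\infty\,ds'\le\sqrt s/4$, induction gives

$$Q_n\le c_n\sqrt s\,G_s\quad(n\ge1), \tag{16}$$

where $c=\sum c_n\lambda^n$ solves $c=1+\lambda c^3/2$. This proves convergence for $\lambda<8/27$. The trace formula will give the true radius.

**Lemma 1.** *As power series in $\lambda$, and for each $0<s<1$,*

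$$\int QP\,dx=\beta Q(0,1)=\frac{\operatorname{Li}_{3/2}(\lambda)}{\sqrt{4\pi}},\qquad\alpha\int P(x,0)\,dx=2\big(1-\sqrt{1-\lambda}\big). \tag{17}$$

*Proof.* It suffices to take $\lambda$ small. By (16) and interior parabolic estimates, $Q$ and $P$ are Schwartz in $x$ for $0<s<1$. Apply Section 3 to $(q,r)=(Q,-P)$. As $\|Q\|_1\|P\|_1=O(\lambda)$, the functions $a,\bar a$ have no zeros.

As $s\to0$ we have $Q=\alpha G_s(1+O(\sqrt s))$ and $|\Omega(x,x')|\le C\min(1,|x-x'|)$. So the terms with $n\ge2$ in (13) sum to $O(\sqrt s)$, and $\bar b\to\alpha$. In the same way $b\to-\beta$ as $s\to1$. By (14),

$$\bar b=\alpha e^{-4k^2s},\qquad b=-\beta e^{-4k^2(1-s)},\qquad a\bar a=1-\lambda e^{-4k^2}.$$

Formula (15) now gives

$$\int QP\,dx=\frac1\pi\sum_{n\ge1}\frac{\lambda^n}{n}\int e^{-4nk^2}dk=\frac{\operatorname{Li}_{3/2}(\lambda)}{\sqrt{4\pi}}.$$

Letting $s\to1$ identifies this with $\beta Q(0,1)$.

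Finally take $k=0$ and let $s\to0$ in the series for $a$ and $\bar a$. Since $P$ is even, both equal $1-\frac\alpha2\int P(x,0)\,dx$. Their product is $1-\lambda$, which gives the second identity. ∎

### 4.2 Summation for nonnegative data

Define the entire function $\Phi(z)=\frac12\sum_{j\ge0}z^j/\Gamma(\frac{j+1}2)$.

**Lemma 2.** *Let $\kappa=1$. Let $f,g$ be Dirac masses as above, or nonnegative functions in $L^1\cap L^2$. Put $Z_n=\int g\,q_n(\cdot,1)$ and $Z=\sum_n Z_n$. Then*

$$\sum_n\sup_s s^{1/2}\|q_n(s)\|_\infty\le\alpha\,\Phi(Z),$$

*and the same holds for $p$ with $\beta$ in place of $\alpha$.*

*Proof.* Replace $g$ by $zg$, and write $\ll$ for inequality between the coefficients of power series in $z$. All terms of (9) are nonnegative. So for every $s$, the $L^1$ norms of the coefficients of $qp$ are the coefficients of the conserved quantity $Z(z)=\sum z^{n+1}Z_n$. The series $y(s)=\sum z^n\|q_n(s)\|_\infty$ therefore satisfies

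$$y(s)\ll\frac{\alpha}{\sqrt{4\pi s}}+2Z(z)\int_0^s\frac{y(s')\,ds'}{\sqrt{4\pi(s-s')}} .$$

Iterating and evaluating the beta integrals gives $s^{1/2}y(s)\ll\alpha\Phi(s^{1/2}Z(z))\ll\alpha\Phi(Z(z))$. Take the supremum over $s$ in each coefficient and put $z=1$. ∎

Since $\operatorname{Li}_{3/2}(1)<\infty$, *the Dirac series converges absolutely in $\|\cdot\|_*$ for all $\lambda\le1$.*

## 5 Solution between the two times

### 5.1 Gaussian majorants

Let $\gamma_\kappa(x;\tau)=e^{-x^2/4\kappa\tau}$ for $\tau>0$. Since $\operatorname{Re}(1/\kappa)\ge0$, we have $|\gamma_\kappa|\le1$ for real $x$.

For functions of $(x,s)$, write $F\prec\mathbf F$ if

$$F=\int\eta\,w\,\gamma_\kappa(x-c;\tau)\,d\omega,\qquad\mathbf F=\int w\,\gamma_1(x;\tau)\,d\omega,\qquad\mathbf F(0,s)<\infty . \tag{18}$$

Here $\omega$ is a $\sigma$-finite measure. The quantities $\eta,w,c,\tau$ are measurable functions of $s$ and of the integration variable, with $|\eta|\le1$, $w\ge0$, $c\in\mathbb R$ and $\tau>0$. Thus the majorant is obtained by centring every Gaussian and deleting every phase. In particular,

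$$F\prec\mathbf F\quad\Longrightarrow\quad\|F(s)\|_\infty\le\mathbf F(0,s).$$

Let $\mathbf I$ denote the operator $\mathcal I$ with $\kappa=1$.

**Lemma 3.** *The relation $\prec$ is preserved by countable sums and by products, and $F\prec\mathbf F$ implies $\mathcal IF\prec\mathbf I\mathbf F$, whenever the resulting majorant is finite.*

*Proof.* For sums, take the disjoint union of the measure spaces. For products, take the product measure and use

$$\gamma_\kappa(x-c_1;\tau_1)\,\gamma_\kappa(x-c_2;\tau_2)=\gamma_\kappa(c_1-c_2;\tau_1+\tau_2)\,\gamma_\kappa(x-c;\tau), \tag{19}$$

where $\tau^{-1}=\tau_1^{-1}+\tau_2^{-1}$ and $c=\tau(c_1/\tau_1+c_2/\tau_2)$. The new centre is real. The constant factor has modulus at most $1$ and is absorbed into $\eta$. For the centred Gaussians of the majorant this factor equals $1$.

For $\mathcal I$, include $s'$ among the integration variables and use

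$$e^{\kappa\tau'\partial_x^2}\gamma_\kappa(x-c;\tau)=\Big(\frac{\tau}{\tau+\tau'}\Big)^{1/2}\gamma_\kappa(x-c;\tau+\tau'). \tag{20}$$

The prefactor is positive and does not depend on $\kappa$ or $c$. For imaginary $\kappa$, (20) holds for tempered distributions by continuity in $\kappa$. The multiplier passes under the integral in (18) by Fubini's theorem, after pairing with a Schwartz function. ∎

### 5.2 Convergence

We have

$$G_{\kappa s}*f=(4\pi\kappa s)^{-1/2}\int f(y)\,\gamma_\kappa(x-y;s)\,dy\prec\alpha G_s,$$

and likewise for $g$. Lemma 3 and induction in (9) give

$$q_n\prec\alpha\lambda^nQ_n(x,s),\qquad p_n\prec\beta\lambda^nQ_n(x,1-s). \tag{21}$$

By Section 4.2 and (10), the Picard series converges in $Y$ for $\lambda\le1$. The convergence is uniform for bounded data, since all the bounds hold term by term. The sum therefore solves (7), is continuous in the data, and is holomorphic where $\lambda<1$.

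Moreover $\|q(\cdot,1)\|_\infty\le Q(0,1)$. After rescaling, (17) turns this into (5).

### 5.3 Local uniqueness

Let $\lambda<1$. The linearization $\mathcal L=\mathcal N'(u)$ is

$$\mathcal Lh=\mathcal I(F_1,F_2),\qquad F_1=4qph_1+2q^2h_2,\quad F_2=4qph_2+2p^2h_1 .$$

We show that its spectral radius on $Y$ is less than $1$.

By (8), $\|F_1(s)\|_1\le C\|h\|_Ys^{-1/2}$. Also $G_{s-s'}\le(s/(s-s'))^{1/2}G_s$. Hence

$$(\mathcal Lh)_1\prec\int_0^sG_{s-s'}(x)\,\|F_1(s')\|_1\,ds'\le C\|h\|_Y\,G_s(x),$$

and symmetrically for the second component. Let $\mathbf L$ be the linearization of the Dirac problem at $U$, and put $\mathbf G=(G_s,G_{1-s})$. The operator $\mathbf L$ preserves positivity, so Lemma 3 gives

$$\|\mathcal L^{m+1}h\|_*\le C\|h\|_Y\,\|\mathbf L^m\mathbf G\|_*.$$

Choose $\mu>1$ with $\mu^2\lambda<1$. The Dirac solution with masses $(\mu\alpha,\mu\beta)$ is at least $\mu U$. Its linearization $\mathbf L_\mu$ therefore dominates $\mu^2\mathbf L$.

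Let $\dot U$ be the derivative $\partial_\alpha+\partial_\beta$ of the Dirac series at these larger masses. It is nonnegative, $\|\dot U\|_*<\infty$, and $\dot U=\mathbf G+\mathbf L_\mu\dot U$. It follows that $\mathbf L^m\mathbf G\le\mu^{-2m}\dot U$.

Finally, placing one factor $q$ in $L^2$ gives $\|F_1(s)\|_2\le C\|h\|_*(s(1-s))^{-1/2}$, and similarly for $F_2$. So $\sup_s\|\mathcal Lh\|_2\le C\|h\|_*$. Altogether, $\|\mathcal L^m\|_{Y\to Y}\le C\mu^{-2m}$.

Thus $I-\mathcal L$ is invertible. By the inverse function theorem, (7) has exactly one solution near $u$ for all data near $(f,g)$. Along a continuous path of solutions, the set of parameters at which the solution equals the sum of the Picard series is then open and closed. This proves (b).

### 5.4 Regularity

Let $f,g$ be Schwartz and $\lambda<1$. Translation of the data is a smooth curve in $L^1\cap L^2$. By (a), translation of $u$ is a smooth curve in $Y$, so $u\in C([0,1];H^m)$ for every $m$. Each of $q,p$ then solves a linear equation with a smooth bounded potential and a Schwartz datum. Weighted energy estimates show that both are Schwartz in $x$, and (4) gives smoothness in $s$.

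In real time, (1) is locally well posed in $H^m\times H^m$ for $m\ge1$, by the usual contraction argument. Its flow $\Psi_{t'}$ is holomorphic in the data and preserves the Schwartz class, with a lifespan controlled by the $H^1$ norm.

Let $\mathcal X$ be the vector field of (1), and put $v(t',s)=\Psi_{t'}\big((q,r)(st_0)\big)$. The flow commutes with $\mathcal X$ and has a complex linear differential, so

$$v_s=t_0\mathcal X(v)=t_0v_{t'}.$$

Thus $v$ is a function of $t=t'+st_0$, holomorphic when $t_0$ is not real, and it solves (1). This proves (c) and completes the proof of Theorem 1.

## 6 Optimality of the threshold

Fix an even $\varphi\in C_c^\infty$ with $\varphi\ge0$ and $\int\varphi=1$. Put $\varphi_\epsilon(x)=\epsilon^{-1}\varphi(x/\epsilon)$.

### 6.1 Imaginary shifts

**Lemma 4.** *Let $\kappa=1$ and $\lambda>1$. For all small $\epsilon$, problem (4) with $f=g=\sqrt\lambda\,\varphi_\epsilon$ has no real solution in $Y$.*

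*Proof.* Each component of a real solution solves a linear heat equation with a real potential. So $q$ and $p$ are positive and smooth for $0<s<1$.

We first derive a universal bound, using a familiar logarithmic test (see [15]). Fix a real $\chi\in C_c^\infty$ with $\int\chi^2=1$, and let $K=\int\chi_x^2$. Integration by parts gives

$$\frac d{ds}\int\chi^2\log q\ge-K+2\int\chi^2qp,\qquad-\frac d{ds}\int\chi^2\log p\ge-K+2\int\chi^2qp .$$

Put

$$H=\int\chi^2\big[\log q(x,\tfrac13)+\log p(x,\tfrac23)\big]dx,\qquad J=\int_{1/3}^{2/3}\!\!\int\chi^2qp\,dx\,ds .$$

For $\frac13\le s\le\frac23$ we obtain $\int\chi^2\log(qp)\ge H-K/3+2J$. Jensen's inequality then gives $3J\ge e^{H-K/3+2J}$. Since $3Je^{-2J}<1$,

$$H\le K/3. \tag{22}$$

Next, the Dirac series diverges everywhere in $0<s<1$. By (17), $\int QP\,dx=\infty$. By (19) and (20), $QP$ is a positive superposition of centred Gaussians with $\tau\le1$. Each of these has a fixed fraction of its mass in $[-1,1]$, so $\int_{-1}^1QP\,dx=\infty$. Hence

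$$Q(x,s)\ge2\alpha\int_0^s\!\!\int_{-1}^1G_{s-s'}(x-y)\,G_{s'}(y)\,(QP)(y,s')\,dy\,ds'=\infty,$$

and likewise $P=\infty$.

Suppose real solutions exist along a sequence $\epsilon\to0$. By Fatou's lemma in (7), their lower limit is a supersolution of the Dirac problem. By induction it dominates every partial sum of the Dirac series, so it is infinite. The solutions are also bounded below by $u_0$, which is uniformly positive on the support of $\chi$ at $s=\frac13$ and $s=\frac23$. Fatou's lemma now gives $H\to\infty$, contradicting (22). ∎

For real $\kappa$ and real data, the complex conjugate of a solution is a solution. This proves the last part of Theorem 2.

### 6.2 General shifts

Now keep $f=g=\varphi$ and let $\kappa$ vary in the closed right half plane. By scaling, this is the same as fixing $|\kappa|=1$ and taking the data $\varphi_\epsilon$ with $\epsilon=|\kappa|^{-1/2}$.

Let $Z_n(\kappa)=\int\varphi\,q_n(\cdot,1)\,dx$. Each step of (9) multiplies three factors $\kappa^{-1/2}$ and one factor $\kappa$. So (19), (20) and (17) give

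$$\kappa^{1/2}Z_n(\kappa)=\int e^{-\mathcal E/\kappa}\,d\omega_n,\qquad \int d\omega_n=\frac{(n+1)^{-3/2}}{\sqrt{4\pi}}, \tag{23}$$

where $\mathcal E\ge0$ and the positive measure $\omega_n$ do not depend on $\kappa$.

As $|\kappa|\to\infty$, the first integral in (23) tends to the second. Since $|\int g\,q(\cdot,1)|\le\|g\|_1\|q(\cdot,1)\|_\infty$, the bound (5) is optimal for each $\lambda\le1$.

Let $R(\kappa)$ be the radius of convergence of $\sum Z_n(\kappa)\lambda^n$. We claim that every ray $\arg\kappa=\theta$ contains a point with $R(\kappa)<L$. Suppose instead that $R\ge L$ on such a ray. We may assume $\theta\ge0$.

If $\theta>0$, consider the functions $n^{-1}\log|\kappa^{1/2}Z_n(\kappa)|$ in the sector $-\pi/2<\arg\kappa<\theta$. By (23) they are subharmonic and nonpositive. At any $\kappa>0$, each is therefore bounded by its integral over the ray against harmonic measure [16]. The ray has harmonic measure $\pi/(\pi+2\theta)\ge\frac12$. Fatou's lemma gives $R\ge\sqrt L$ on the whole positive axis. For $\theta=0$ this already holds by assumption.

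Choose $1<\lambda<\sqrt L$. By Lemma 2 and (10), the data $\sqrt\lambda\,\varphi$ give a real solution for every $\kappa>0$. This contradicts Lemma 4 and proves the claim.

On the ray through $-it_0$, choose $\kappa$ and $\lambda$ with $R(\kappa)<\lambda<L$. Rescale to the given $t_0$, and let $f$ be the corresponding dilate of $\sqrt\lambda\,\varphi$. A holomorphic family as in Theorem 2 would have the Taylor series $\sum z^{2n+1}u_n$, whose radius of convergence is less than $1$. This proves Theorem 2.

## 7 Bounds on the scattering data

From now on the data are Schwartz and satisfy (6). For $t\in\Pi$, define

$$\bar b(k,t)=\bar b(k,0)\,e^{4ik^2t},\qquad b(k,t)=b(k,t_0)\,e^{4ik^2(t_0-t)} . \tag{24}$$

Both exponentials are bounded by $1$, and their moduli depend only on $\operatorname{Im}t$. By (14), these functions are the scattering data when $t$ is on the segment.

**Proposition 5.** *The functions $a,\bar a$ have no zeros in their closed half planes. After one gauge transformation,*

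$$\Xi:=2+2|a\bar a|-|b|^2-|\bar b|^2>0\qquad(k\in\mathbb R,\ t\in\Pi). \tag{25}$$

### 7.1 A comparison lemma

The hypothesis of the next lemma is modelled on the $\pi/2$ eigenvalue criterion of Klaus and Shaw [17].

**Lemma 6.** *Let $\mathsf q>|q|$ and $\mathsf p>|r|$ be continuous and integrable. Suppose that the flow*

$$w_1'=-\mathsf q\,w_2,\qquad w_2'=\mathsf p\,w_1 \tag{26}$$

*turns every nonzero real vector by less than $\pi/2$ between $x=-\infty$ and $x=+\infty$. Then $a,\bar a$ have no zeros in their closed half planes, and $\Xi>0$ for real $k$.*

*Proof.* Let $\xi\neq0$ solve (11) for a real $k$, and put $z=(\xi_1^*,\xi_2)$. Then $|z_1'|=|q||z_2|$ and $|z_2'|=|r||z_1|$. We first show that $z(+\infty)$ is not orthogonal to $z(-\infty)$. After scaling $z$ and multiplying its components by constant phases, we may assume $z(-\infty)=e=(\cos\theta,\sin\theta)$.

Let $w^+$ solve (26) with initial angle $\theta+\epsilon$. Let $w^-$ solve the mirror image of (26), in which both signs are reversed, with initial angle $\theta-\epsilon$. The two flows rotate monotonically in opposite directions. For small $\epsilon>0$ the angles of $w^\pm$ therefore satisfy

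$$\theta-\pi/2<\theta^-<\theta<\theta^+<\theta+\pi/2\qquad(-\infty\le x\le\infty).$$

With $W(u,v)=u_1v_2-u_2v_1$, it follows that $\Delta=W(w^-,w^+)>0$. Define

$$F=\operatorname{Re}\big[W(w^-,z)\,W(z,w^+)^*\big]=h_3\operatorname{Re}(z_1z_2^*)-h_1|z_2|^2-h_2|z_1|^2,$$

where $h_1=w_1^-w_1^+$, $h_2=w_2^-w_2^+$ and $h_3=w_1^-w_2^++w_2^-w_1^+$. Direct calculation gives

$$h_1'=-\mathsf q\Delta,\qquad h_2'=-\mathsf p\Delta,\qquad h_3'=0,\qquad h_3^2-4h_1h_2=\Delta^2 .$$

Therefore

$$F'=\Delta(\mathsf q|z_2|^2+\mathsf p|z_1|^2)+\operatorname{Re}\big[(z_1')^*(h_3z_2-2h_2z_1)+(z_2')^*(h_3z_1-2h_1z_2)\big].$$

We also have

$$|h_3z_2-2h_2z_1|^2=\Delta^2|z_2|^2-4h_2F,\qquad|h_3z_1-2h_1z_2|^2=\Delta^2|z_1|^2-4h_1F .$$

At a zero of $F$, it follows that

$$F'\ge\Delta\big[(\mathsf q-|q|)|z_2|^2+(\mathsf p-|r|)|z_1|^2\big]>0 .$$

Since $F(-\infty)>0$, we conclude that $F(+\infty)\ge0$. If $z(+\infty)$ were a multiple of $(-\sin\theta,\cos\theta)$, then $F(+\infty)$ would be a positive multiple of $-(w^-\!\cdot e)(w^+\!\cdot e)$, which is negative. So $z(+\infty)$ and $z(-\infty)$ are not orthogonal. In terms of $\xi$,

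$$\xi_1(+\infty)\,\xi_1(-\infty)^*+\xi_2(-\infty)\,\xi_2(+\infty)^*\ne0 . \tag{27}$$

Taking $\xi(-\infty)=(1,0)$ and $(0,1)$ shows that $a,\bar a\ne0$ on the real axis. The same applies to $(\epsilon q,\epsilon r)$ for all $0\le\epsilon\le1$. By the argument principle there are no zeros in the half planes.

The vector $\zeta=(\xi_1(-\infty),\xi_2(+\infty))^T$ now ranges over $\mathbb C^2$, and (11) gives

$$\bar a\begin{pmatrix}\xi_1(+\infty)\\ \xi_2(-\infty)\end{pmatrix}=\begin{pmatrix}1&\bar b\\-b&1\end{pmatrix}\zeta .$$

By (27), the numerical range of this matrix omits $0$. By the elliptical range theorem [18], that range is the filled ellipse with foci $1\pm\sqrt{-b\bar b}$ and major axis $|b|+|\bar b|$. Hence

$$\big|1+\sqrt{-b\bar b}\big|+\big|1-\sqrt{-b\bar b}\big|>|b|+|\bar b| .$$

Squaring and using $1+b\bar b=a\bar a$ gives $\Xi>0$. ∎

### 7.2 The case $\lambda<\operatorname{Im}t_0/|t_0|$

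Recall that $|\kappa|=1$, and put $\kappa'=1/\operatorname{Re}\kappa\ge1$. Then $\kappa'\lambda<1$ and $|G_{\kappa\tau}|=\sqrt{\kappa'}\,G_{\kappa'\tau}$ for $\tau>0$. Choose Schwartz functions

$$\mathsf f>\sqrt{\kappa'}|f|,\qquad\mathsf g>\sqrt{\kappa'}|g|,\qquad\|\mathsf f\|_1\|\mathsf g\|_1<1 .$$

Let $(\mathsf q,\mathsf p)$ be the solution given by Theorem 1 for these data, with $\kappa'$ in place of $\kappa$. Since $\sqrt{\kappa'}\le\kappa'$, induction in (9) gives $\mathsf q>|q|$ and $\mathsf p>|p|$ for all $x$ and $s$.

Up to the sign of the second component, (26) is the scattering problem for $(\mathsf q,-\mathsf p)$ at $k=0$. By (14), its transfer matrix

$$T=\begin{pmatrix}A&-\bar B\\ B&\bar A\end{pmatrix}$$

is independent of $s$. By continuity, so are the angles $\Theta_1,\Theta_2$ through which it turns the two coordinate vectors.

We claim that both angles are less than $\pi/2$. Multiply $\mathsf f,\mathsf g$ by a parameter that increases from $0$ to $1$. The angles vary continuously and start from $0$, so it suffices to exclude the value $\pi/2$.

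If $\Theta_1=\pi/2$, then for every $s$ the component $w_1$ decreases from $1$ to $0$ while $w_2$ increases from $0$ to $B$. We use one equation of (26) at $s=0$ and the other at $s=1$:

$$1=\int\mathsf f\,w_2\big|_{s=0}\,dx\le\|\mathsf f\|_1B,\qquad B=\int\mathsf g\,w_1\big|_{s=1}\,dx\le\|\mathsf g\|_1 .$$

This contradicts $\|\mathsf f\|_1\|\mathsf g\|_1<1$. In the same way, $\Theta_2=\pi/2$ would give $\bar B\le\|\mathsf f\|_1$ and $1\le\|\mathsf g\|_1\bar B$.

Thus $A,\bar A,B,\bar B>0$. Apply the gauge transformation with $\nu=(B/\bar B)^{1/2}$ to the solution and to its majorant. This makes $B=\bar B$, so that

$$w\cdot Tw=Aw_1^2+\bar Aw_2^2>0\qquad(w\ne0).$$

No vector is turned by exactly $\pi/2$, and the coordinate vectors are turned by less. By continuity every vector is turned by less than $\pi/2$.

Lemma 6 now applies at every point of the segment. Since $\Xi$ depends on $t$ only through $\operatorname{Im}t$, Proposition 5 follows in this case.

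### 7.3 The case $\lambda\le2/5$

We may assume $\lambda>0$, since otherwise $a=\bar a=1$ and one of $b,\bar b$ vanishes. For every bounded interval $I$, real $k$ and $\operatorname{Re}\tau\ge0$,

$$\Big|\int_IG_\tau(x)e^{-2ikx}dx\Big|\le\frac32 . \tag{28}$$

To see this, note that the integral is holomorphic in $\tau$ and is $O(|\tau|^{-1/2})$. By the Phragmén–Lindelöf principle it suffices to take $\tau$ imaginary. The modulus is then $\pi^{-1/2}|\int_{y_1}^{y_2}e^{iy^2}dy|$ for some real $y_1,y_2$. For $Y_0>0$, the substitution $y^2=Y_0^2+iv$ gives $|\int_{Y_0}^\infty e^{iy^2}dy|\le1/(2Y_0)$. Hence

$$\Big|\int_0^{Y_0}e^{iy^2}dy\Big|\le\min\Big(Y_0,\ \frac{\sqrt\pi}2+\frac1{2Y_0}\Big)\le1.3,$$

and $2.6/\sqrt\pi<3/2$.

By (21), $p\prec P$ at $s=0$. Apply (28) to each Gaussian in (18) and use (17). At $s=0$ this gives

$$|\Omega(x,x')|\le D:=\frac32\int P(y,0)\,dy,\qquad\alpha D=3\big(1-\sqrt{1-\lambda}\big)<\log2 .$$

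Since $q=f$ at $s=0$, the series (13) yields

$$|a-1|,\ |\bar a-1|\le e^{\alpha D}-1<1,\qquad|\bar b(k,0)|\le\frac{e^{\alpha D}-1}D\le\frac\alpha{\log2}.$$

By the maximum principle, $a$ and $\bar a$ have no zeros. The symmetric argument at $s=1$ gives $|b(k,t_0)|\le\beta/\log2$.

Choose the gauge in which $\alpha=\beta$. By (24), both $|b|^2$ and $|\bar b|^2$ are at most $\lambda/\log^22<1$ throughout $\Pi$. This gives (25) and completes the proof of Proposition 5.

## 8 Inverse scattering and time dependence

### 8.1 Riemann–Hilbert problem

By Proposition 5, $a$ and $\bar a$ have analytic square roots that tend to $1$ at infinity. Put $d=\sqrt a\sqrt{\bar a}$, so that $d^2=1+b\bar b$ and $d-1$ is Schwartz.

For $x\in\mathbb R$ and $t\in\Pi$, we seek $m_\pm$ with $m_\pm-I$ in the Hardy spaces $H^2_\pm$ and

$$m_+=m_-V,\qquad V=\frac1d\begin{pmatrix}1&-\bar b(k,t)e^{-2ikx}\\ b(k,t)e^{2ikx}&1\end{pmatrix}. \tag{29}$$

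By (12), when $t$ is on the segment this problem is solved by $m_+=[M,N]/\sqrt a$ and $m_-=[\bar N,\bar M]/\sqrt{\bar a}$.

Solvability follows from positivity of the jump, as in Zhou's vanishing lemma [19]. Since $\det V=1$,

$$\det(V+V^\dagger)=2+\frac{2-|b|^2-|\bar b|^2}{|d|^2}=\frac{\Xi}{|d|^2}>0 .$$

As $k\to\pm\infty$, $V\to I$ uniformly in $x$ and $t$. By continuity in $k$, the matrix $V+V^\dagger$ is positive definite. Its eigenvalues depend only on $k$ and $\operatorname{Im}t$, so $V+V^\dagger\ge2cI$ for a fixed $c>0$.

Let $C_-$ be the orthogonal projection of $L^2$ onto $H^2_-$. With $n=m_--I$, problem (29) is equivalent to

$$C_-(nV)=-C_-(V-I).$$

The operator on the left satisfies $\operatorname{Re}\langle C_-(nV),n\rangle\ge c\|n\|_2^2$. The Lax–Milgram lemma gives a unique solution, with $\|n\|_2\le c^{-1}\|V-I\|_2$. Like $V$, this solution is smooth in $(x,t)$ and holomorphic in $t$ inside $\Pi$.

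### 8.2 Reconstruction of the potentials

Define

$$m^{(1)}=-\frac1{2\pi i}\int_{\mathbb R}m_-(V-I)\,dk,\qquad q=2i\,m^{(1)}_{12},\qquad r=-2i\,m^{(1)}_{21}. \tag{30}$$

These functions are bounded on $\mathbb R\times\Pi$, because $V-I$ is uniformly bounded in $L^1\cap L^2$. By uniqueness for (29), they agree on the segment with the solution of Theorem 1.

The jump depends on $(x,t)$ only through conjugation by $e^{-i(kx-2k^2t)\sigma_3}$, where $\sigma_3=\operatorname{diag}(1,-1)$, and $V-I$ is Schwartz in $k$. By the standard dressing argument [20], Liouville's theorem shows that $me^{-i(kx-2k^2t)\sigma_3}$ satisfies both equations of the Lax pair. Hence (30) solves (1).

It remains to check decay in $x$. Multiply $m$ on the right by $a^{-\sigma_3/2}$ in the upper half plane and by $\bar a^{\sigma_3/2}$ in the lower half plane. This leaves $q$ and $r$ unchanged and produces the usual problem with reflection coefficients $b/a$ and $\bar b/\bar a$.

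That problem is equivalent to the Marchenko equations on $(x,\infty)$, whose kernels are the Fourier transforms of these two Schwartz functions [14, Ch. 2]. For large $x$, locally uniformly in $t$, the equations are solved by Neumann series. So $q$, $r$ and all their derivatives decay faster than any power as $x\to+\infty$. The opposite diagonal factors give the same conclusion as $x\to-\infty$.

Every horizontal line in $\Pi$ meets the segment. Uniqueness of the extension therefore follows from uniqueness for the real-time Cauchy problem. This proves Theorem 3.

Inside $\Pi$, the data (24) have Gaussian decay in $k$. The solution is therefore also holomorphic in $x$ near the real axis, so the complex shift in Section 2.3 is an analytic continuation in both variables.

## 9 One-soliton solutions

Take $\sigma=-1$, since other values follow by a gauge transformation. For $\operatorname{Re}\eta>0$, the time shifted equation has the soliton

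$$q=\eta\operatorname{sech}(\eta x)\,e^{-i\eta^2(t-t_0/2)},$$

which belongs to the family in [6, Section 7.1]. Choose $\eta=\ell\kappa^{-1/2}$ with $\ell>0$. On the segment,

$$q=\eta\operatorname{sech}(\eta x)\,e^{\ell^2(s-1/2)} .$$

As $\ell\to\infty$, the datum at $s=0$ tends to zero in $L^1\cap L^2$, while the solution tends to infinity in $Y$. The solution of Theorem 1 with the same datum tends to zero. So arbitrarily small data can have two solutions, and a selection rule such as Theorem 1(b) is necessary. A second, solitonic branch also occurs for Dirac data [11, 13].

This is consistent with the statement in [6] if well-posedness is taken to include unconditional uniqueness. Existence, local uniqueness, analytic dependence and the IST all survive away from the reflection time.

## 10 Conclusion

The time and space-time shifted NLS equations can be solved from data at $t=0$ for every shift with $\operatorname{Im}t_0\ge0$. The Picard series supplies the missing potential $r(x,0)$ up to the optimal threshold $\lambda=1$. Under (6), the IST then continues the solution to all real times.

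The convergence proof uses only the inequality $\|qrq\|\le\|q\|^2\|r\|$, so it also applies to the vector version of (1). In particular it solves, on the segment, the equation with combined space, time and space-time shifts proposed at the end of [6], when $x_0$ is real and

$$\int\big(|f(x)|^2+|f(x_0-x)|^2\big)^{1/2}dx\le1.$$

Several questions remain. The global condition (6) is proved optimal only for purely imaginary shifts, and even there the endpoint $\lambda=1$ is not covered. The scattering data are obtained from a convergent series and not in closed form. Finally, the method relies on the Gaussian form of the Schrödinger kernel, so the shifted mKdV and Ablowitz–Ladik equations will need a different majorant.
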